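\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\n}{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lsp}{\mathbf{L}}
\newcommand{\con}{\mathbf{C}}
\newcommand{\dott}{\,\cdot\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Mass balance and an inverse problem]{Mass balance and an inverse problem for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the four theorems of Holden, Priuli and Risebro on determining $f$ and a piecewise constant $k$ in $u_t+(k(x)f(u))_x=0$ from observed solutions. The proofs count mass instead of following waves.
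\end{abstract}

\maketitle

\section{Introduction}

We are concerned with recovering the functions $k$ and $f$ in
\begin{equation}\label{eq:cl}
\partial_t u+\partial_x\big(k(x)f(u)\big)=0\,,\qquad t>0,\ x\in\R\,,
\end{equation}
from observations of entropy solutions. In traffic flow, $u$ is a density of cars and the piecewise constant coefficient $k>0$ measures the capacity of the road. Part of the road, say a tunnel $(a,b)$, may be hidden from view, and one then wants to locate an obstruction inside it.

For constant $k$, Kang and Tanuma~\cite{KT} recover a convex flux from the large time behavior of a shock. James and Sep\'ulveda~\cite{JS}, Castro and Zuazua~\cite{CZ}, and B\"urger and Diehl~\cite{BD} identify the flux by minimizing a cost functional.

Our starting point is the paper of Holden, Priuli and Risebro~\cite{HPR}. Its main results are four theorems: one recovers $f$, one recovers $k$, and two recover a hidden obstruction. The proofs split the solution into elementary waves and follow these through their interactions. The recent extension of the first theorem to $2\times2$ systems~\cite{DJLP} also proceeds wave by wave. We know of no other proofs.

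Here we prove all four theorems by using the \emph{count} of a solution. This is the Lipschitz function $N$, unique up to a constant, with
\begin{equation}\label{eq:count}
\partial_xN=-u\,,\qquad \partial_tN=k(x)f(u)\qquad\text{a.e.}
\end{equation}
Its existence is the weak form of~\eqref{eq:cl}. Each of the first two theorems reduces to one mass balance, and the hypothesis of~\cite{HPR} on inflection points is not needed. The other two follow from one explicit count, in which shocks appear as the corners of a minimum. No wave interaction has to be resolved. In particular, the position of the obstruction, found in~\cite{HPR} from an implicit equation along a curved shock, comes from the linear equation~\eqref{eq:xi1}.

The tools are classical. Counts, and the rule of taking their minimum, come from Newell's traffic theory~\cite{Newell}; see also~\cite{Daganzo}. Formula~\eqref{eq:F} is an envelope formula of Hopf type~\cite{Hopf}, and explicit formulas for discontinuous fluxes appear in~\cite{AG}. Identity~\eqref{eq:f} is the consistency relation for Riemann solvers~\cite{HLL}. From~\cite{HPR} we keep the experiment of emptying the tunnel and then sending in a rarefaction wave, as well as the use of the states and arrival times of the waves that come out.

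One point in~\cite{HPR} needs correction. The third theorem asserts that the obstruction is unique for given initial data, and we prove this in all cases. A reconstruction that uses no knowledge of the data inside the tunnel is also claimed there. We obtain one unless the whole road is initially congested, and we show in Section~\ref{sec:ill} that in that case none exists in general.

\section{Main results}

The four theorems below are those of~\cite[Section~2]{HPR}, in the same order. Solutions are entropy solutions, as recalled in the Appendix.

\begin{definition}
A solution is \emph{observable} at time $t$ if $u(t,\dott)$ is known a.e.\ in $\R$. It is \emph{partially observable} if $u(t,\dott)$ is known outside a given interval $(a,b)$ throughout the observation period.
\end{definition}

\begin{theorem}\label{thm:1}
Let $k\equiv1$, let $f$ be Lipschitz continuous on $[u_*,u^*]$ with $f(u_*)=c$ given, and let the solutions of Riemann problems be observable at one time $T>0$. For $\nu\in\N$ put $\delta=2^{-\nu}(u^*-u_*)$. Then $2^\nu$ observations determine the piecewise affine interpolant $f_\nu$ of $f$ at the nodes $u_*+\alpha\delta$, $\alpha=0,\dots,2^\nu$. If $\Lip(f')$ is a Lipschitz constant for $f'$ on $[u_*,u^*]$, then
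\begin{equation}\label{eq:est1}
\|f_\nu'-f'\|_{\Lsp^\infty}\le\Lip(f')\,\delta\,,
\end{equation}
and the solutions $u^\nu$, $u$ with fluxes $f_\nu$, $f$ and a common $\BV$ datum $\hat u$ with values in $[u_*,u^*]$ satisfy
\begin{equation}\label{eq:est2}
\|u^\nu(T,\dott)-u(T,\dott)\|_{\Lsp^1(\R)}\le\Lip(f')\,\TV(\hat u)\,T\delta\,.
\end{equation}
\end{theorem}

From now on $f$ is known, all data take values in $[u_1,u_2]$, and we assume:
\begin{itemize}
\item[{\bf (H1)}] $k\in\BV(\R)$ is positive and piecewise constant. The flux $f\in\con^2([u_1,u_2])$ is strictly concave and vanishes at $u_1$ and $u_2$. Its maximum point is $u^m$.
\end{itemize}

\begin{theorem}\label{thm:2}
Assume {\bf (H1)}, and let the solutions of Riemann problems be observable for $0<t\le T$. Then two of them determine $k$ a.e.\ in $\R$. For a compact interval $J$ of positive length, every coefficient that reproduces in $[0,T]\times J$ the solutions of~\eqref{eq:cl} for all $\BV$ data equals $k$ a.e.\ in $J$.
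\end{theorem}

Thus the function $k^J$ of~\cite{HPR} exists, is unique, and equals $k|_J$. For the hidden obstruction we assume:
\begin{itemize}
\item[{\bf (H2)}] $k$ equals a known constant $k_o$ outside $(a,b)$.
\item[{\bf (H3)}] $k=k_1$ on $(\xi_1,\xi_2)$ and $k=k_o$ elsewhere, where $0<k_1<k_o$ and $a\le\xi_1<\xi_2\le b$.
\end{itemize}
We say that a triple $(k_1,\xi_1,\xi_2)$ \emph{fits up to time $T$} if the solution with this coefficient and the given initial datum equals the observed solution in $[0,T]\times(\R\setminus(a,b))$. The true triple always fits, so what has to be proved is uniqueness.

As in~\cite{HPR}, a datum $u_o$ on $[a,\infty)$ is \emph{stationary} if it is constant between the jumps of $k$, if $kf(u_o)$ is a constant $q_o$, and if no two adjacent values lie strictly on opposite sides of $u^m$. The last requirement is the smallest jump condition in the form used there. We call $u_o$ \emph{congested} if $u_o>u^m$ on all of $[a,\infty)$.

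\begin{theorem}\label{thm:3}
Assume {\bf (H1)}--{\bf (H3)} and partial observability, and let $u_o<u_2$ be stationary on $[a,\infty)$. Then $u_o$ has a $\BV$ continuation to $(-\infty,a)$ for which exactly one triple fits up to time $T$, provided $T$ is large enough.

If $u_o$ is not congested, the continuation depends on $u_o$ only through $u_o(b+)$, and the triple is computed from the fluxes through $a$ and $b$. It then remains unique when each triple is allowed its own stationary datum, smaller than $u_2$, inside $(a,b)$.
\end{theorem}

\begin{theorem}\label{thm:4}
Assume {\bf (H1)}--{\bf (H3)}, and let the solution $u$ with constant datum $\bar u\in[u_1,u^m)$ be partially observable. If $\bar u=u_1$, then $u\equiv\bar u$, as for $k\equiv k_o$. Otherwise $u\not\equiv\bar u$ outside $(a,b)$, and for every large $T$ there is a triple that fits up to time $T$. It is unique if, for some $T_1\in(0,T)$,
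\begin{equation}\label{eq:caseA}
u(T_1,a-)=\bar u<u(T_1,a+)\,,
\end{equation}
or
\begin{equation}\label{eq:caseB}
\begin{gathered}
u(T_1,b+)=\bar u>u(T_1,b-)\quad\text{and}\\
\inf\{s\in(T_1,T)~;~u(s,b)>u(T_1,b-)\}>T_1\,.
\end{gathered}
\end{equation}
\end{theorem}

As in~\cite{HPR}, the value $u(T_1,a+)$ in~\eqref{eq:caseA} belongs to the observations that a triple must fit. This matters only if $\xi_1=a$, and then it cannot be avoided; see Remark~\ref{rem:trace}.

\section{Ill-posedness when the road is congested}\label{sec:ill}

In~\cite{HPR}, the shock that empties the tunnel is disregarded once it has passed $b$. On a congested road it can turn around and come back before the obstruction has produced a queue. The following example, which is not used in the proofs, shows that no choice of data on $(-\infty,a)$ repairs this.

\begin{example}
Let $f(u)=u(1-u)$, $k_o=1$ and $k_1=8/9$. On $[a,\infty)$ let $u_o$ be the congested stationary datum with $q_o=9/100$, and on $(-\infty,a)$ let it be arbitrary. We claim that translating the obstruction inside $(a,b)$, together with its stationary datum, does not change the solution outside $(a,b)$.

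Normalize $N(0,a)=0$, so that $N(0,y)\ge0$ for $y<a$, and use the minimum over paths in Theorem~\ref{thm:LH}. If $kf(\rho)$ is a constant $q$ for some function $\rho(x)$, then $L(x,v)\ge q-\rho(x)v$. Hence a path from $(0,y)$ to $(t,x)$ costs at least
\begin{equation}\label{eq:calib}
qt-\int_y^x\rho\,,
\end{equation}
with equality if its speed is $kf'(\rho)$. Taking $q=q_o$ and $\rho>1/2$, we see that for $x\ge a$ the minimum over the paths with $y\ge a$ is $S(t,x)=q_ot-\int_a^xu_o$. The translation does not change $S$ at $x=a$ or for $x\ge b$.

Next consider paths from $(0,a-\sigma t)$ to $(t,a)$, where $\sigma>0$, and take $\rho\le1/2$. If $\sigma\ge1/3$, then~\eqref{eq:calib} with $q=(1-\sigma^2)/4\le2/9$ shows that the straight path is the cheapest. If $\sigma<1/3$, then~\eqref{eq:calib} with $q=2/9$ gives a cost above $t/9>S(t,a)$, so these paths are never minimal. Thus $N(\dott,a)$ is unchanged. Splitting paths at their last visit to $a$, we find that $N$ is unchanged for $x<a$.

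Finally, by Jensen's inequality, a cheapest path from $a$ to a point $x\ge b$ has one constant speed in the obstruction and another outside it. Its cost depends on the obstruction only through $k_1$ and $\xi_2-\xi_1$. So $N$ is unchanged for $x\ge b$ as well.
\end{example}

\section{Proofs and reconstruction procedures}

\subsection*{Proof of Theorem~\ref{thm:1}}
Let $u_o$ be the Riemann datum with left state $u_*$ and right state $v$. For $t\le T$ the solution equals $u_o$ outside a bounded interval, so conservation of mass gives
\begin{equation}\label{eq:f}
f(v)=c-\frac1T\int_\R\big(u(T,x)-u_o(x)\big)\,dx\,.
\end{equation}
Letting $v$ run through the nodes, we obtain $f_\nu$. Between two consecutive nodes, $f_\nu'$ is the mean value of $f'$. This gives~\eqref{eq:est1}, and~\eqref{eq:est2} follows from Theorem~\ref{thm:stab}.~$\diamondsuit$

\medskip
In the remaining proofs we translate $u$ so that $u_1=0$.

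\subsection*{Proof of Theorem~\ref{thm:2}}
Fix $x_o\in\R$, and let $u_o$ equal $u^m$ on one side of $x_o$ and $0$ on the other. By finite propagation speed, there is a point $z$ on the empty side near which $u=0$ up to time $T$. The mass balance between $x$ and $z$ reads
\begin{equation}\label{eq:k}
k(x)\int_0^Tf(u(t,x))\,dt=\int_x^z\big(u(T,y)-u_o(y)\big)\,dy\qquad\text{for a.e.\ }x\,.
\end{equation}
The integral on the left is positive for a.e.\ $x$ on the occupied side, since $f\ge0$ and $f(u(t,\dott))\to f(u^m)>0$ there in $\Lsp^1_{\rm loc}$ as $t\to0$. So~\eqref{eq:k} gives $k$ on that side, and exchanging the two states gives it on the other.

For uniqueness, take $x_o$ interior to $J$ and reduce $T$ until $z$ can be taken interior to $J$. For $x\in J$, formula~\eqref{eq:k} then involves only the values of $u$ in $[0,T]\times J$, and it holds for every coefficient that produces these values.~$\diamondsuit$

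\subsection*{Proof of Theorem~\ref{thm:3}}
We call a Lipschitz solution $N$ of~\eqref{eq:count} \emph{admissible} if, for $t>0$, the one-sided values $u^\pm=u(t,x\pm)$ satisfy
\begin{equation}\label{eq:adm}
u^-\le u^+\ \text{ where $k$ is continuous,}\qquad\text{and nowhere }\ u^->u^m>u^+\,.
\end{equation}
At each time, the counts built below consist of a bounded number of convex pieces. Thus $u$ has bounded variation, and admissibility makes it the entropy solution (Theorem~\ref{thm:wp}). We need two lemmas, which are proved after the theorem.

\begin{lemma}\label{lem:min}
On any open set, the minimum of two admissible counts is an admissible count.
\end{lemma}

Let $g$ be the inverse of $f|_{[0,u^m]}$, which is increasing and strictly convex. Write $\ell=\xi_2-\xi_1$ for the length of the obstruction and $Q=k_1f(u^m)$ for its capacity. Let $w<u^m<w'$ be the two solutions of $k_of=Q$. Given $x_o\le\xi_1$, $0\le p<Q$ and $p<\bar q\le k_of(u^m)$, set
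\begin{equation}\label{eq:F}
m(q,x)=\int_{x_o}^xg\Big(\frac q{k(y)}\Big)\,dy\,,\qquad F(t,x)=\max_q\,\{qt-m(q,x)\}\,,
\end{equation}
where $p\le q\le\bar q$, and in addition $q\le Q$ if $x>\xi_1$. Set also
\[
P(t,x)=Qt-w(\xi_1-x_o)+w'(\xi_1-x)\,,\qquad t_*=\frac{\xi_1-x_o}{k_of'(w)}\,.
\]
Here $F$ describes a rarefaction wave centered at $x_o$, and $P$ describes a queue. Define
\[
U=\begin{cases}\min\{F,P\}&\text{if }\bar q>Q,\ t\ge t_*\text{ and }x\le\xi_1,\\ F&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:U}
The function $U$ is an admissible count, with initial density $g(\bar q/k_o)$ for $x<x_o$ and $g(p/k(x))$ for $x>x_o$. Moreover:
\begin{itemize}
\item[(i)] For $x>\xi_1$, the flux $\partial_tU$ is the maximizer $\hat q(t,x)$ in~\eqref{eq:F}, and the density is $g(\hat q/k)$. The function $\hat q$ is continuous, nondecreasing in $t$, and smaller than $Q$. It equals $p$ exactly when $t\le\partial_qm(p,x)$, and it equals a given $q\in(p,\min\{\bar q,Q\})$ exactly when $t=\partial_qm(q,x)$.
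\item[(ii)] The density exceeds $u^m$ only where $U=P$. If $\bar q>Q$, then $U=P$ on any given interval $(x,\xi_1)$ for all large $t$.
\end{itemize}
\end{lemma}

\n{\it Proof of Theorem~\ref{thm:3}.} In Steps 1--4 we suppose that $u_o$ is not congested. Then
\begin{equation}\label{eq:exit}
u_o(b+)\le u^m\qquad\text{or}\qquad q_o=Q\,,
\end{equation}
because for $q_o<Q$ no value of $u_o$ equals $u^m$, so all lie on the same side of it. Note that $q_o=k_of(u_o(b+))$ is known. Put
\[
\tau=(b-a)u_2/q_o\quad(\tau=0\text{ if }q_o=0)\,,\qquad x_o=a-k_of'(0)\tau\,.
\]
Continue $u_o$ by $0$ on $(x_o,a)$ and by $u^m$ on $(-\infty,x_o)$. Let $U$ be as above, with $p=0$ and $\bar q=k_of(u^m)$.

\smallskip
\n{\bf Step 1 (The solution).} If $q_o=0$, then $u_o=0$ on $[a,\infty)$ and $N=U$. Let $q_o>0$, and let $S(t,x)=q_ot-\int_a^xu_o$ be the stationary count on $x\ge a$. We take $N=U$ to the left of a curve $x=\gamma(t)$ and $N=\min\{U,S\}$ to its right. By the lemmas, this is an admissible count as long as $U<S$ on the curve.

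For $0<t\le\tau$ take $\gamma=a$. At these times $U=0$ on $x\ge a$, so $U<S$ on $\gamma$, and $N$ has the required initial values. Since $S(\tau,\dott)>0$ on $[a,b]$, the tunnel is empty at time $\tau$.

We may therefore continue with $\gamma=b$, up to the time $t_1\le\infty$ at which $\hat q(t,b)$ reaches $q_o$. The inequality $U<S$ persists, because $\partial_t(U-S)=\hat q-q_o\le0$. If $t_1<\infty$, then $q_o<Q$, and we continue along the line $t=\partial_qm(q_o,x)$, on which $\hat q=q_o$. By~\eqref{eq:exit} we have $u_o(b+)=g(q_o/k_o)$, so $\nabla U=\nabla S$ on this line, and again $U<S$. Hence $N=U$ for $x\le b$ and $t\ge\tau$. Condition~\eqref{eq:exit} was needed only after time $t_1$.

\smallskip
\n{\bf Step 2 (Strength and length).} By Lemma~\ref{lem:U}(i), the outflow at $b$ is zero from time $\tau$ until $\tau_b=\partial_qm(0,b)$, and positive afterwards. Thus $\tau_b$ is observed, and
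\begin{equation}\label{eq:head}
\ell\Big(\frac1{k_1}-\frac1{k_o}\Big)=f'(0)\tau_b-\frac{b-x_o}{k_o}\,.
\end{equation}
Take $t$ slightly larger than $\tau_b$. Both the outflow $q>0$ at time $t$ and the total outflow $N(t,b)$ since time $\tau$ are observed, and~\eqref{eq:F} gives
\begin{equation}\label{eq:chord}
\ell\big(g(q/k_1)-g(q/k_o)\big)=qt-N(t,b)-(b-x_o)\,g(q/k_o)\,.
\end{equation}
Dividing~\eqref{eq:chord} by $q$ times~\eqref{eq:head}, we obtain the slope of the chord of $g$ over $[q/k_o,q/k_1]$. By strict convexity this determines $k_1$. Then~\eqref{eq:head} determines $\ell$.

\smallskip
\n{\bf Step 3 (Position).} By Lemma~\ref{lem:U}(ii), we observe $u(t,a-)>u^m$ for all large $t$. At any such time the total inflow $N(t,a)$ since time $\tau$ equals $P(t,a)$, that is,
\begin{equation}\label{eq:xi1}
(w'-w)(\xi_1-a)=N(t,a)-Qt+w(a-x_o)\,.
\end{equation}
This determines $\xi_1$, and $\xi_2=\xi_1+\ell$.

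\smallskip
\n{\bf Step 4 (Uniqueness).} Let $T$ exceed the times used above, and suppose that a second triple fits up to time $T$. Its tunnel is also empty at time $\tau$. If it has the same initial datum, this follows from the mass balance on $(a,b)$; if it has its own stationary datum, it follows from Step~1. From time $\tau$ on, Step~1 therefore describes its solution too, at least until shortly after its outflow resumes. Step~2 gives the same $k_1$ and $\ell$. Hence~\eqref{eq:exit} holds for the second triple, and Step~3 gives the same $\xi_1$.

\smallskip
\n{\bf Step 5 (Congested data).} Continue $u_o$ to the left by the constant $u_o(b+)$, so that $u\equiv u_o$, and take $T>\int_a^b|kf'(u_o)|^{-1}dx$. Let $\tilde k$ and $\tilde u$ belong to a triple that fits. Cut $(a,b)$ at the jumps of $k$ and $\tilde k$, and go through the pieces $(y,z)$ from left to right. Assume that $\tilde k(y-)=k(y-)$ and that $\tilde u(t,y-)=u_o(y-)$ for $t<s$. This holds for $y=a$ with $s=T$.

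By the Rankine--Hugoniot condition and~\eqref{eq:adm}, $\tilde u(t,y+)$ is the root $v\ge u^m$ of $\tilde k(y+)f(v)=q_o$ for a.e.\ $t<s$. Replacing $\tilde u$ by $v$ on $x<y$ thus gives an entropy solution in $(0,s)\times(-\infty,z)$ with the constant coefficient $\tilde k(y+)$. Near $(0,y)$ it solves the Riemann problem with states $v\ge u^m$ and $u_o(y+)>u^m$, which sends a wave into $x<y$ unless the states agree. Hence $v=u_o(y+)$, and so $\tilde k=k$ on $(y,z)$. Following backward characteristics from $x<y$ (Theorem~\ref{thm:char}), we get $\tilde u(t,z-)=v$ for $t<s-(z-y)/|kf'(v)|$. By the choice of $T$ the induction reaches $b$, so $\tilde k=k$.~$\diamondsuit$

\medskip
\n{\it Proof of Lemma~\ref{lem:min}.} Only the set where the two counts agree needs attention. Their gradients agree a.e.\ on it, so the minimum satisfies~\eqref{eq:count}. At a point of this set, the minimum has the smaller of the two left densities and the larger of the two right densities. Lowering $u^-$ and raising $u^+$ preserves~\eqref{eq:adm}.~$\diamondsuit$

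\medskip
\n{\it Proof of Lemma~\ref{lem:U}.} For $t>0$, the function maximized in~\eqref{eq:F} is strictly increasing in $q$ if $x\le x_o$ and strictly concave if $x>x_o$. So the maximizer $\hat q$ is unique, and hence continuous on either side of $x=\xi_1$. Differentiating the maximum gives $\partial_tF=\hat q$ and $-\partial_xF=g(\hat q/k)\le u^m$. Thus $F$ is an admissible count on either side of $\xi_1$. As a maximum of affine functions, it is convex wherever $k$ is constant. Setting $t=0$ gives the initial density. Part~(i) is the first order condition for the maximum, since $\partial_qm(q,x)\to\infty$ as $q\to Q$ when $x>\xi_1$.

If $\bar q\le Q$, then $F$ is continuous across $\xi_1$ and we are done. Let $\bar q>Q$. The concave function $q\mapsto qt-m(q,\xi_1)$ has derivative $t-t_*$ at $Q$. So $F$ is continuous across $\xi_1$ for $t\le t_*$, while
\[
F(t,\xi_1+)=P(t,\xi_1)\le F(t,\xi_1)\qquad\text{for }t\ge t_*\,.
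\]
On $x\le\xi_1$ the function $F-P$ increases in $x$, because $w'>u^m$. It vanishes at $(t_*,\xi_1)$, so $F\le P$ there at time $t_*$. Therefore $U$ is continuous. It is admissible for $x<\xi_1$ by Lemma~\ref{lem:min}. At $\xi_1$ the left density exceeds $u^m$ only for $t>t_*$, and then the right density is $g(Q/k_1)=u^m$, so~\eqref{eq:adm} holds. Finally, $F(t,x)\ge\bar qt-m(\bar q,x)$ for $x<\xi_1$, so $F-P\to\infty$ as $t\to\infty$. This proves~(ii).~$\diamondsuit$

\subsection*{Proof of Theorem~\ref{thm:4}}
The case $\bar u=0$ is clear, so let $\bar u>0$. Take $U$ with $x_o=\xi_1$, $p=k_1f(\bar u)$ and $\bar q=k_of(\bar u)$, and put $S(t,x)=\bar qt-\bar u(x-\xi_1)$. At $t=0$ we have $U=S$ for $x\le\xi_2$ and $U>S$ for $x>\xi_2$. For $x\ge\xi_2$, the derivative $\partial_t(U-S)=\hat q-\bar q$ is negative until $\hat q$ reaches $\bar q$, and zero afterwards. In particular $U<S$ on $x=\xi_2$ for $t>0$. By the lemmas,
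\begin{equation}\label{eq:N4}
N=U\ \text{ for }x\le\xi_2\,,\qquad N=\min\{U,S\}\ \text{ for }x\ge\xi_2\,.
\end{equation}

As $t\to\infty$, formula~\eqref{eq:F} shows that $(U-S)(t,b)$ tends to $-\infty$ if $\bar q>Q$, and to $-\ell\,(g(\bar q/k_1)-\bar u)<0$ otherwise. So it vanishes at exactly one time $T_b\ge0$. The outflow at $b$ equals $\bar q$ before $T_b$ and $\hat q(t,b)$ afterwards, and $\hat q(T_b,b)<\bar q$. Thus $u\not\equiv\bar u$ outside $(a,b)$, and $T_b$ is observed. For $t>T_b$, let $q$ be the outflow at time $t$ and $n$ the total outflow during $[0,t]$. Then~\eqref{eq:F} reads
\begin{equation}\label{eq:out}
(\xi_2-\xi_1)\big(g(q/k_1)-\bar u\big)+(b-\xi_2)\big(g(q/k_o)-\bar u\big)=qt-n\,.
\end{equation}
Let $T>\max\{T_b,\partial_qm(p,b)\}$. In both cases we now compute the triple from the observations up to time $T$. The computation applies to every triple that fits, which proves uniqueness.

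Assume~\eqref{eq:caseA}, and put $v=u(T_1,a+)$. If $\xi_1>a$, the jump is the end of the queue, where $F=P$. So $v=w'>u^m$ and
\[
k_1=k_o\,\frac{f(v)}{f(u^m)}\,,\qquad \xi_1=a+T_1\,\frac{\bar q-k_of(v)}{v-\bar u}\,.
\]
If $\xi_1=a$, then $v\le u^m$ and $k_1=\bar q/f(v)$. Hence $T_1$ and $v$ determine $k_1$ and $\xi_1$. Now~\eqref{eq:out} is a linear equation for $\xi_2$, with coefficient $g(q/k_1)-g(q/k_o)>0$.

Assume~\eqref{eq:caseB}. The density of $U$ has no upward jump in $x>\xi_1$, so $T_1=T_b$. The second condition then says that $\hat q(\dott,b)$ is constant for some time after $T_b$. This constant is smaller than $\bar q$, so it equals $p$ by Lemma~\ref{lem:U}(i). We obtain $k_1=p/f(\bar u)$. For $q=p$ the first term of~\eqref{eq:out} vanishes and $g(p/k_o)<\bar u$, so we obtain $\xi_2$. At a later time $q>p$, and~\eqref{eq:out} gives $\xi_1$.~$\diamondsuit$

\begin{remark}\label{rem:trace}
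If $\xi_1>a$, then $T_1$ and $u(T_1,a+)$ in~\eqref{eq:caseA} can be read off in $x<a$, since the queue enters that region at time $T_1$. If $\xi_1=a$, the value $u(T_1,a+)$ may be indispensable. Let $k_o=\bar u=1$, and let $f(u)=\sqrt u$ on $[1/4,4]$. For $k_1\in[1/2,3/4]$ choose $\ell$ so that $\ell(k_1^{-2}-1)=\varepsilon$, with $\varepsilon>0$ small and fixed. For $x\ge b$ we have $m(q,x)=Aq^2$, where $A=x-a+\varepsilon$. While $\hat q=p=k_1$ there, we have $U-S\ge A(1-k_1)^2-\varepsilon>0$. So by~\eqref{eq:N4} the solution outside $[a,b]$ does not depend on $k_1$, although~\eqref{eq:caseA} holds with $u(T_1,a+)=k_1^{-2}$.
\end{remark}

\section{An explicit reconstruction}

\begin{example}
Let $f(u)=u(1-u)$, $k_o=1$ and $(a,b)=(0,2)$, and let the road be empty for $x>0$. Then $\tau=x_o=0$, and we put the density $1/2$ on $x<0$. Suppose that the first car leaves the tunnel at time $17/8$, and that a queue of density $w'=2/3$ reaches the entrance at time $6$. Then $Q=f(w')=2/9$, so $k_1=8/9$ and $w=1/3$. Equation~\eqref{eq:head} gives $\ell=1$. The inflow was $1/4$ up to time $6$, so~\eqref{eq:xi1} reads $\xi_1/3=3/2-4/3$. The obstruction is the interval $(1/2,3/2)$.
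\end{example}

\section{Conclusions}

Under full observation, $f$ and $k$ are given by the mass balances~\eqref{eq:f} and~\eqref{eq:k}, whatever waves the solution contains. Under partial observation, one explicit count yields the equations \eqref{eq:head}--\eqref{eq:xi1} and~\eqref{eq:out} for the obstruction. On a congested road the obstruction is still unique for given initial data, but its position may be invisible to an observer who does not know these data inside the tunnel.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}

We state the facts about the forward problem that were used above. The first is Lucier's estimate~\cite{Lucier}, which plays the same role in~\cite{HPR}.

\begin{theorem}\label{thm:stab}
For $k\equiv1$, the entropy solutions $u$, $\tilde u$ with Lipschitz fluxes $f$, $\tilde f$ and a common $\BV$ datum $\hat u$ satisfy $\|u(T,\dott)-\tilde u(T,\dott)\|_{\Lsp^1}\le T\,\TV(\hat u)\,\Lip(f-\tilde f)$.
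\end{theorem}

Under {\bf (H1)}, an \emph{entropy solution} is a weak solution in $\con([0,\infty);\Lsp^1_{\rm loc})$, with values in $[u_1,u_2]$, which satisfies Kru\v zkov's inequalities where $k$ is constant and whose traces at the jumps of $k$ satisfy the second condition in~\eqref{eq:adm} for a.e.\ $t$. These are the solutions of~\cite{KR}, used in~\cite{HPR}. For this formulation and the next theorem see~\cite{AJG,AKR}; its last assertion is the usual jump criterion~\cite{Volpert}.

\begin{theorem}\label{thm:wp}
Under {\bf (H1)}, each $\BV$ datum has exactly one entropy solution, and the propagation speed is at most $\sup k\cdot\max|f'|$. A weak solution of locally bounded variation satisfies Kru\v zkov's inequalities where $k$ is constant if all its jumps there are upward.
\end{theorem}

The next fact is due to Dafermos~\cite{Dafermos}. It is used only for congested data.

\begin{theorem}\label{thm:char}
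Let $k$ be constant, let $f$ be as in {\bf (H1)}, and let $u$ be an entropy solution in $(0,s)\times(-\infty,z)$. If $u$ equals a constant $v$ near $(t_o,x_o)$, then $u(t,x\pm)=v$ at all points of the domain with $t<t_o$ and $x=x_o+kf'(v)(t-t_o)$.
\end{theorem}

The last fact is used only in Section~\ref{sec:ill}.

\begin{theorem}\label{thm:LH}
Let $f(u)=u(1-u)$, let $k$ satisfy {\bf (H3)}, and give $k$ the value $k_1$ at its jumps. Put $L(x,v)=\max_{u\in\R}\{k(x)f(u)-uv\}=(k(x)-v)^2/(4k(x))$. Then the count of an entropy solution satisfies
\[
N(t,x)=\inf\Big\{N(0,\gamma(0))+\int_0^tL(\gamma,\dot\gamma)\,ds~;~\gamma\text{ absolutely continuous},\ \gamma(t)=x\Big\}\,.
\]
\end{theorem}

For a single jump, this is the control formula of~\cite{IMZ} combined with~\cite[Theorem~1.1]{CFGM}. Both sides are semigroups with finite propagation speed, so the formula extends to two jumps, first for short times and then for all times.

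\end{document}
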